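\documentclass[a4paper,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath, amssymb, amsthm}

\title{\textbf{Five-regular graphs have $\{1,4\}$-factors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}

\newcommand{\BB}{\mathcal B}
\newcommand{\ZZ}{\mathbb Z}

\begin{document}

\maketitle

\begin{abstract}
  A $\{1,4\}$-factor of a graph is a spanning subgraph in which every
  vertex has degree $1$ or $4$. We show that every $5$-regular graph has
  such a factor. This settles the $5$-regular case of a conjecture of
  Akbari and Kano, which was left open when Axenovich and Rollin
  disproved the conjecture for all larger odd degrees. Equivalently,
  every signed graph with a modulo $5$-orientation has a nowhere-zero
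  $\ZZ_3$-flow. The proof combines reductions, in which parts of the
  graph are replaced by loops, with a counting argument in the
  Gallai--Edmonds decomposition.
\end{abstract}


\section{Introduction}

An \emph{$\{a,b\}$-factor} of a graph is a spanning subgraph all of whose
degrees are $a$ or $b$. Tutte~\cite{Tutte} proved that an $r$-regular
graph has a $\{t,t+1\}$-factor whenever $0\le t<r$. Akbari and
Kano~\cite{AK} conjectured that, for odd $r$ and $0\le t\le r$, every
$r$-regular graph has a $\{t,r-t\}$-factor, and they proved many cases.
Axenovich and Rollin found counterexamples for every odd $r\ge 7$.

\begin{theorem}\emph{\cite{AR}}\label{thm:AR}
  If $t$ and $r$ are odd positive integers and $r\ge (t+1)(t+2)$, then
  some $r$-regular graph has no $\{t,r-t\}$-factor.
\end{theorem}

\noindent Tutte's theorem covers $r=3$, as well as the $\{2,3\}$-factors
for $r=5$. Thus the only degree left undecided is $5$, where the question
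is the following.

\begin{conjecture}\emph{\cite{AK,AR}}\label{conj}
  Every $5$-regular graph has a $\{1,4\}$-factor.
\end{conjecture}

\noindent The closest earlier work is that of Bernshteyn et
al.~\cite{B+}, who studied the problem for graphs with loops and parallel
edges and derived properties of a smallest counterexample. They also left
open a weaker question: can the edges of every $5$-regular graph be
coloured, with any number of colours, so that each vertex sees one colour
four times and another colour once?

Conjecture~\ref{conj} is also a statement about \emph{signed graphs}, in
which each edge is positive or negative. Give the value $1$ to the edges
of a spanning subgraph of a $5$-regular graph, and $-1$ to the other
edges. The subgraph is a $\{1,4\}$-factor exactly when the values at each
vertex add up to a multiple of $3$. This says that they form a
nowhere-zero $\ZZ_3$-flow in the signed graph with all edges negative.

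We prove the conjecture. All graphs below are finite and may have loops
and parallel edges. A loop contributes $2$ to the degree of its vertex.

\begin{theorem}\label{thm:main}
  Every $5$-regular graph has a $\{1,4\}$-factor.
\end{theorem}

\noindent Consequently, for odd $r\ge3$, all $r$-regular graphs have
$\{1,r-1\}$-factors if and only if $r\in\{3,5\}$. The colouring question
of~\cite{B+} has a positive answer, and two colours suffice. Consequences
for flows are given in Section~\ref{sec:flows}.

Our strategy has a parallel in the work of Kaiser, Luko\v{t}ka,
M\'a\v{c}ajov\'a and Rollov\'a~\cite{KLMR} on signed circuit covers,
whose framework goes back to Cheng et al.~\cite{CLLZ}. There, a classical
theorem on unsigned graphs handles one part of the graph. For the rest,
one cuts a smallest counterexample into pieces, closes the pieces with
negative loops, solves them by minimality, and glues the solutions. Loops
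play this role in our Lemmas~\ref{l:replace} and~\ref{l:16}, and the
classical theorem is that of Gallai and Edmonds. We need no statement
from~\cite{KLMR}. The main additional ingredient is the counting argument
of Section~\ref{sec:count}, which finds a vertex whose degree in the
factor can be raised from $1$ to $4$. We use the theorems of Hall and
K\"onig and the max-flow min-cut theorem freely; see~\cite{LP}.


\section{Reducing auxiliary structures}\label{sec:reduce}

In Sections~\ref{sec:reduce}--\ref{sec:count}, $G$ denotes a
counterexample to Theorem~\ref{thm:main} with as few vertices as
possible. We begin by excluding several subgraphs of $G$.

Each edge consists of two half-edges. Let $H$ be a subgraph of $G$, not
necessarily induced. An \emph{end} of $H$ is a half-edge that is incident
with a vertex of $H$ but does not belong to an edge of $H$. A set $P$ of
ends is \emph{realised} by $H$ if there is a set $F\subseteq E(H)$ such
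that $F$ and $P$ together contain exactly one or four half-edges at each
vertex of $H$. Since $G$ is $5$-regular, the complement of a realised set
is also realised.

A \emph{scheme} for $H$ is a partition of its ends into pairs and at most
one further part, the \emph{core}, of size $3$ or $5$. A set of ends
\emph{fits} the scheme if it contains both or neither of the ends in each
pair, and, if there is a core, exactly one or all but one of the ends in
the core.

\begin{lemma}\label{l:replace}
  Let $H$ be a subgraph of $G$ with at least two vertices. For every
  scheme for $H$, some set that fits the scheme is not realised by $H$.
\end{lemma}

\begin{proof}
  Detach the ends from the vertices of $H$, and delete $H$. If there is a
  core, attach it to a new vertex, and give this vertex a loop if the
  core has size $3$. Attach each pair to its own new vertex of degree
  $2$. Discard the components in which all degrees are $2$, and suppress
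  the remaining vertices of degree $2$. The resulting graph is
  $5$-regular (possibly empty) and smaller than $G$, so it has a
  $\{1,4\}$-factor.

  Select the edges of $E(G)-E(H)$ that became parts of edges of this
  factor. Each vertex outside $H$ now has one or four selected
  half-edges, and the selected ends of $H$ fit the scheme. If $H$
  realised this set of ends, then $G$ would have a $\{1,4\}$-factor.
\end{proof}

A \emph{piece} is a bipartite subgraph of $G$ with at least one vertex
and with specified sides $X$ and $Y$. Its \emph{type} is $(p,q)$ if it
has $p$ ends at $X$ and $q$ ends at $Y$. Counting edges gives
\[
  p-q=5(|X|-|Y|).
\]
The statements below remain valid when the two sides are interchanged.

\begin{lemma}\label{l:small}
  \leavevmode
  \begin{itemize}
  \item[(i)] There is no piece of type $(p,p)$ with $p\le3$. In
    particular, two distinct vertices of $G$ are joined by at most one
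    edge.
  \item[(ii)] Every piece of type $(5,0)$ consists of a single vertex.
  \end{itemize}
\end{lemma}

\begin{proof}
  (i) Let $H$ be such a piece. Join its ends at $X$ to its ends at $Y$ in
  pairs. The result is a $5$-regular bipartite graph, which decomposes
  into five perfect matchings. One of them, $M$, avoids the new edges and
  is a perfect matching of $H$.

  Direct the edges of $H-M$ from $X$ to $Y$. Regard the ends at $Y$ as
  arcs entering $H$, and the ends at $X$ as arcs leaving $H$. After
  contracting $M$, each vertex has four incoming and four outgoing arcs.
  Hence the arcs decompose into closed trails and $p$ trails that pair
  the ends at $Y$ with the ends at $X$. Each of the latter trails
  contains a directed path with the same first and last arc. This path
  corresponds to an $M$-alternating path, and exchanging edges along it
  shows that its pair of ends is realised. The empty set is realised by
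  $M$. As $p\le3$, every union of pairs is one of these sets or the
  complement of one. This contradicts Lemma~\ref{l:replace}. Finally, two
  parallel edges between distinct vertices would form a piece of type
  $(3,3)$.

  (ii) Attach the five ends to a new vertex, and decompose the resulting
  $5$-regular bipartite graph into perfect matchings. They show that each
  single end is realised, and hence so is each set of four ends. Apply
  Lemma~\ref{l:replace} with all five ends as the core.
\end{proof}

\begin{lemma}\label{l:match}
  Let $H$ be a piece with no ends at $Y$ and with $|X|=|Y|+2$. Then
  $H-x-x'$ has a perfect matching for any two distinct vertices
  $x,x'\in X$.
\end{lemma}

\begin{proof}
  A non-empty set $Y'\subseteq Y$, together with its edges and its
  neighbours in $H$, forms a piece of type $(5j,0)$, where
  $j=|N_H(Y')|-|Y'|$. By Lemma~\ref{l:small}, $j\ge2$. The assertion now
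  follows from Hall's theorem.
\end{proof}

For the next lemma matchings do not suffice. We obtain the missing set of
ends by closing the piece with loops.

\begin{lemma}\label{l:16}
  No piece of type $(1,6)$ misses two or more vertices of $G$.
\end{lemma}

\begin{proof}
  Let $H$ be such a piece, so $|Y|=|X|+1$. Let $w$ be its end at $X$, and
  let $x$ be the vertex incident with $w$.

  For a non-empty set $X'\subseteq X$ we have $5|N_H(X')|\ge5|X'|-1$, so
  $|N_H(X')|\ge|X'|$. Equality would give a piece of type $(0,0)$ or
  $(1,1)$. By Hall's theorem, $H-y$ therefore has a perfect matching for
  each $y\in Y$, and every single end at $Y$ is realised. Moreover,
  Lemma~\ref{l:match} applied to $H-x$ shows that $\{w,e,e'\}$ is
  realised whenever $e$ and $e'$ are ends at distinct vertices of $Y$.

  We claim that, for some end $e$ at $Y$, the set $\{w,e,e'\}$ is
  realised for all five other ends $e'$ at $Y$. This is clear if a vertex
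  of $Y$ has exactly one end. If $y\in Y$ has $t\ge3$ ends, then $H-y$
  has type $(6-t,6-t)$, which is impossible. So we may assume that three
  vertices of $Y$ have two ends each.

  Join each of these three pairs into a loop, and attach $w$ to a new
  vertex with two loops. We obtain a $5$-regular graph smaller than $G$,
  so it has a $\{1,4\}$-factor. By passing to the complement if
  necessary, we may assume that the factor contains $w$. Suppose that it
  contains $j$ of the three loops at $Y$. All its degrees are congruent
  to $1$ modulo $3$, so subtracting the degree sum of $X$ from that of
  $Y$ yields
  \[
    2j-1\equiv|Y|-|X|=1\pmod 3.
  \]
  Thus $j=1$, and either half of the selected loop can serve as $e$. This
  proves the claim.

  Consider the scheme with the pair $\{w,e\}$ and the other five ends as
  the core. Every fitting set with one end in the core is realised, and
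  the other fitting sets are their complements. This contradicts
  Lemma~\ref{l:replace}.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first reduce the theorem to a lemma on bipartite graphs. We then prove
that lemma, apart from one claim that is deferred to
Section~\ref{sec:count}.

A \emph{system} is a bipartite graph with sides $A$ and $\BB$, where
$A\subseteq V(G)$ and each vertex of $A$ has degree at most $5$. The
members of $\BB$ are called \emph{nodes}. The edges at each node are
partitioned into non-empty \emph{classes}, and each node is of one of
four kinds.
\begin{itemize}
\item A \emph{plain node} is a loopless vertex of $G-A$. Its edges in the
  system are its five edges in $G$, and they form one class.
\item A \emph{loop node} is a vertex of $G-A$ with exactly one loop. Its
  edges in the system are its three other edges in $G$, and each of them
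  forms a class.
\item A \emph{large node} has degree at least $7$ and one class.
\item A \emph{composite node} has degree at least $5$ and at least three
  classes.
\end{itemize}
Large and composite nodes need not be vertices of $G$, and they may be
incident with parallel edges.

A set of edges is \emph{admissible} at a node if it contains at most two
edges at that node, and at most one from each class. It is
\emph{admissible} if this holds at every node. A \emph{solution} of the
system is a set $F$ of edges such that
\begin{itemize}
\item[(S1)] each vertex of $A$ and each plain node is incident with one
  or four edges of $F$;
\item[(S2)] at every other node, $F$ is admissible and contains at least
  one edge.
\end{itemize}
For $U\subseteq A$, let $N(U)$ be the set of nodes adjacent to $U$, and
put $s(U)=|N(U)|-|U|$.

\begin{lemma}\label{l:main}
  Every system in which $s(U)\ge0$ for all $U\subseteq A$ has a solution.
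\end{lemma}

To derive the theorem we need two classical results; see~\cite{LP}. The
Gallai--Edmonds theorem provides a set $S\subseteq V(G)$ with three
properties: each even component of $G-S$ has a perfect matching; $K-v$
has a perfect matching for each odd component $K$ and each $v\in V(K)$;
and the vertices of $S$ can be matched to distinct odd components. The
Mendelsohn--Dulmage theorem states that if a subset of one side of a
bipartite graph is covered by a matching, and so is a subset of the other
side, then a single matching covers both subsets.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Take $S$ as above. An odd component $K$ of $G-S$ has an odd number of
  ends. It realises each single end, and hence also the complement of
  each single end. If $K$ has three or five ends, then it is a single
  vertex by Lemma~\ref{l:replace}. If $K$ has one end, then it realises
  both possible sets of ends.

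  Consider the bipartite graph between $S$ and the odd components, each
  contracted to a node. Let $\BB_0$ consist of the odd components with at
  least three ends. Choose $\BB\subseteq\BB_0$ to maximise $|\BB|-|A|$,
  where $A$ is the set of neighbours of $\BB$ in $S$. Then $A$ and $\BB$
  form a system, in which components with $3$, $5$ and at least $7$ ends
  are loop, plain and large nodes, respectively. For $U\subseteq A$ we
  have $s(U)\ge0$, since otherwise removing the neighbours of $U$ from
  $\BB$ would improve our choice. Let $F$ be a solution given by
  Lemma~\ref{l:main}.

  By the choice of $\BB$ and Hall's theorem, $\BB_0-\BB$ can be matched
  into $S-A$. The set $S-A$ has no neighbours in $\BB$, so it can be
  matched to odd components outside $\BB$. Hence some matching $M$
  between $S-A$ and the odd components outside $\BB$ covers both $S-A$
  and $\BB_0-\BB$.

  Each vertex of $S$ is incident with one or four edges of $F\cup M$.
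  Each odd component realises the set of its ends selected by $F\cup M$.
  Adding the corresponding edges inside the odd components, and perfect
  matchings of the even ones, we obtain a $\{1,4\}$-factor of $G$. This
  contradicts the choice of $G$.
\end{proof}

We turn to Lemma~\ref{l:main}. For a node $b$ and a set $U\subseteq A$,
let $r_b(U)$ be the minimum of $2$ and the number of classes at $b$ that
contain an edge incident with $U$. Put
\[
  f(U)=\sum_{b\in\BB}r_b(U)-|U|.
\]
The function $f$ is submodular, and $f(U)-s(U)$ is the number of nodes
$b$ with $r_b(U)=2$. These definitions, and the next lemma, apply to
arbitrary partitions into classes.

\begin{lemma}\label{l:flow}
  Let $a\in U\subseteq A$. Suppose that $f(W)\ge0$ for all
  $W\subseteq U$, and that $f(W)\ge3$ whenever $a\in W\subseteq U$. Put
  $\beta(a)=4$ and $\beta(u)=1$ for $u\in U-a$. Let $F_0$ be an
  admissible set of edges incident with $U$ that has at most $\beta(u)$
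  edges at each $u\in U$. Then there is an admissible set of edges
  incident with $U$ that has exactly $\beta(u)$ edges at each $u\in U$
  and meets every node met by $F_0$.
\end{lemma}

\begin{proof}
  Form a network with an arc of capacity $\beta(u)$ from the source to
  each $u\in U$. For each edge at $u$, add a unit arc from $u$ to the
  class of that edge. Add a unit arc from each class to its node, and an
  arc of capacity $2$ from each node to the sink. Integral flows
  correspond to admissible sets with at most $\beta(u)$ edges at each
  $u$. A cut whose source side meets $U$ in $W$ has capacity at least
  \[
    \beta(U-W)+\sum_b r_b(W)\ge\beta(U).
  \]
  Hence the flow given by $F_0$ can be augmented to an integral flow of
  value $\beta(U)$. An augmenting path never decreases the flow on an arc
  entering the sink.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:main}]
  Take a counterexample with $|A|$ minimum. Since nodes have positive
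  degree, $A\neq\emptyset$.

  \begin{claim}\label{cl:1}
    Every non-empty set $U\subseteq A$ satisfies $s(U)\ge1$.
  \end{claim}

  If $s(U)=0$, then Hall's theorem gives a perfect matching between $U$
  and $N(U)$. Delete $U\cup N(U)$. The remaining nodes keep all their
  edges, and a set $W\subseteq A-U$ has $|W|+s(U\cup W)\ge|W|$ neighbours
  among them. The smaller system therefore has a solution, and adding the
  matching solves the original one. This proves Claim~\ref{cl:1}.

  \medskip
  To \emph{merge} a non-empty set $U\subseteq A$ is to delete $U$ and
  identify the nodes of $N(U)$ into one node $z$. A set of edges at $z$
  \emph{extends} if, in the original system, we can add edges incident
  with $U$ to it so that (S1) and (S2) hold throughout $U\cup N(U)$.

  If $W\subseteq A-U$ is adjacent to $z$, then merging changes $s(W)$ to
  \begin{equation}\label{eq:merge}
    s(U\cup W)-s(U)+1.
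  \end{equation}
  For other sets $W$ it leaves $s(W)$ unchanged. Suppose that the
  values~\eqref{eq:merge} are non-negative, as they are when $s(U)=1$.
  The minimality of $A$ then implies the following.
  \begin{itemize}
  \item[$(*)$] It is impossible to make $z$ a large or composite node in
    such a way that every non-empty admissible set of edges at $z$
    extends.
  \end{itemize}
  When $s(U)=1$, Claim~\ref{cl:1} and Hall's theorem give, for every
  $x\in N(U)$, a perfect matching $M_x$ between $U$ and $N(U)-x$. In this
  case every single edge at $z$ extends.

  \begin{claim}\label{cl:2}
    Every set $U\subseteq A$ with $f(U)=1$ is adjacent to a loop node.
  \end{claim}

  Suppose not. We have $s(U)=1$, and $r_b(U)=1$ for all $b\in N(U)$.
  Merge $U$. All nodes of $N(U)$ have degree at least $5$, so the degree
  $d$ of $z$ is at least $5(|U|+1)-5|U|=5$.

  Assume first that $N(U)$ contains a composite node $c$. At least two
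  classes at $c$ contain no edge from $U$. Keep all such classes as
  classes at $z$, and put the other edges at $z$ into one new class. The
  new class is non-empty. Indeed, otherwise the $|U|$ nodes of $N(U)-c$
  would receive at least $5|U|$ edges from $U$, leaving none for $c$.
  Thus $z$ is composite. An admissible pair of edges at $z$ consists of
  an edge from a kept class and an edge at some node $x\in N(U)$,
  possibly $x=c$. The pair extends by $M_x$, contrary to~$(*)$.

  Hence all nodes of $N(U)$ are plain or large. If $d\ge7$, making $z$
  large contradicts~$(*)$. So $d\in\{5,6\}$, and the degree count shows
  that all nodes of $N(U)$ are plain. Now $U$ and $N(U)$ are the sides of
  a piece of type $(0,5)$ or $(1,6)$. The first case contradicts
  Lemma~\ref{l:small}(ii). In the second, the six edges at $z$ lead to at
  least two vertices of $A-U$, which contradicts Lemma~\ref{l:16}. This
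  proves Claim~\ref{cl:2}.

  \medskip
  The next claim is proved in Section~\ref{sec:count}.

  \begin{claim}\label{cl:3}
    There is a vertex $a\in A$ such that $f(U)\ge3$ whenever
    $a\in U\subseteq A$.
  \end{claim}

  Take such a vertex $a$, and choose $U\ni a$ with $s(U)$ minimum.

  \medskip\noindent
  \textbf{\emph{Case A:}} $s(U)\ge4$.
  \smallskip

  In this case $a$ has five distinct neighbours and $s(\{a\})=4$. Merge
  $\{a\}$. The values~\eqref{eq:merge} are positive, and $z$ has degree
  at least $10$, so we can make $z$ large. An edge at $z$ meets one
  neighbour of $a$, and it extends by the edges from $a$ to the other
  four. This contradicts~$(*)$.

  \medskip\noindent
  \textbf{\emph{Case B:}} $s(U)\le3$.
  \smallskip

  Let $\BB'\subseteq N(U)$, and let $W$ be the set of its neighbours in
  $U$. Then
  \[
    s(U-W)\le s(U)-|\BB'|+|W|.
  \]
  If $a\notin W$, the choice of $U$ gives $|\BB'|\le|W|$. If $a\in W$,
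  then $s(U-W)\ge0$ gives $|\BB'|\le|W|+3$. Apply Hall's theorem with $a$
  replaced by four copies. We get a set $F_0$ of edges incident with $U$
  that has one edge at each node of $N(U)$, at most four at $a$, and at
  most one at each other vertex of $U$. Lemma~\ref{l:flow} turns $F_0$
  into a set satisfying (S1) and (S2) throughout $U\cup N(U)$.

  Delete $U\cup N(U)$. The remaining nodes keep their edges, and a set
  $W\subseteq A-U$ has $|W|+s(U\cup W)-s(U)\ge|W|$ neighbours among them.
  So the remaining system has a solution. The two sets of edges together
  solve the original system, a contradiction.
\end{proof}


\section{Finishing the proof of Lemma~\ref{l:main}}\label{sec:count}

It remains to prove Claim~\ref{cl:3}. We continue with the minimal system
of Section~\ref{sec:proof}, for which Claims~\ref{cl:1} and~\ref{cl:2}
and statement~$(*)$ are available.

\begin{lemma}\label{l:partition}
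  Let $g$ be either $f$ or the function defined in the same way after
  splitting the class at one plain node into singletons. Let
  $W\subseteq A$. If $W$ is a union of sets $U$ with $g(U)\le2$, then $W$
  has a partition into such sets.
\end{lemma}

\begin{proof}
  Write $W$ as a union of such sets so that the sum of their sizes is
  minimum. Suppose that two of them, $U$ and $U'$, have a non-empty
  intersection $I$. If $g(I)\ge2$, then $g(U\cup U')\le2$ by
  submodularity, and we can replace the two sets by their union.

  Otherwise $1\le s(I)\le f(I)\le g(I)\le1$. By Claim~\ref{cl:2}, $I$ is
  adjacent to a loop node $c$. Since $f(I)=s(I)$, exactly one of the
  three neighbours of $c$, say $u$, lies in $I$. One of our two sets, say
  $U$, thus contains at most two neighbours of $c$. It follows that
  $r_c(U-u)=r_c(U)-1$, so $g(U-u)\le g(U)$, and we can replace $U$ by
  $U-u$. In both cases the sum of sizes decreases, a contradiction.
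\end{proof}

For a node $b$ and a set $U\subseteq A$, let $e_b(U)$ be the number of
edges between them. Call $b$ \emph{full} for $U$ if all its edges come
from $U$. Define a weight $\pi_b(U)$ to be $0$ if $e_b(U)=0$, and $9$ if
$b$ is full for $U$. In the remaining cases put
\[
  \pi_b(U)=
  \begin{cases}
    2+e_b(U) & \text{if $b$ is plain,}\\
    3 & \text{if $b$ is large and $e_b(U)\le3$,}\\
    6 & \text{if $b$ is large and $e_b(U)\ge4$,}\\
    3r_b(U) & \text{if $b$ is a loop node or a composite node.}
  \end{cases}
\]
All the displayed values lie between $3$ and $6$. We call $U$
\emph{heavy} if $\sum_b\pi_b(U)>9|U|$. The set $A$ is heavy, because
every node is full for $A$ and $|\BB|>|A|$ by Claim~\ref{cl:1}.

\begin{lemma}\label{l:subadd}
  Every partition of a heavy set has a heavy part.
\end{lemma}

\begin{proof}
  It is enough to show that $\pi_b(U\cup U')\le\pi_b(U)+\pi_b(U')$ for
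  disjoint sets $U$ and $U'$. We may assume that both are adjacent to
  $b$. The right side is then at least $6$, so we may also assume that
  $b$ is full for $U\cup U'$. If $b$ is plain, the right side is
  $2+2+5=9$. If $b$ is large, one of the sets has at least four edges to
  $b$. If $b$ is a loop node or a composite node, one of the sets meets
  at least two classes at $b$. In the last two cases the right side is at
  least $6+3$.
\end{proof}

A heavy set $U$ with $f(U)\le2$ will be called \emph{critical}. The
reductions of Section~\ref{sec:reduce} leave only one possible form for
such a set.

\begin{lemma}\label{l:shape}
  If $U$ is critical, then $f(U)=2$, $s(U)=1$, and $N(U)$ consists of
  \begin{itemize}
  \item a set $Y$ of $|U|-2$ full plain nodes;
  \item a full loop node $c$;
  \item a plain node $b_1$ with $e_{b_1}(U)\in\{2,3\}$;
  \item a plain or large node $b_2$ that is not full.
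  \end{itemize}
  Moreover, $e_{b_1}(U)+e_{b_2}(U)\in\{6,7\}$.
\end{lemma}

\begin{proof}
  We omit the argument $U$ from $e_b$, $r_b$ and $\pi_b$. Let $Y$ be the
  set of full nodes that are plain or large, and put
  \[
    Z=N(U)-Y,\qquad k=|U|-|Y|,\qquad
    m=\sum_{b\in Z}e_b,\qquad R=\sum_{b\in Z}r_b=k+f(U).
  \]
  We have $m\le5k$, and $m\le5k-2$ if $Y$ contains a large node. Since
  $k+1\le R\le m$, it follows that $k\ge1$.

  As $s(U)\ge1$ and $f(U)\le2$, at most one node has $r_b=2$. In
  particular, the number $i$ of full loop nodes is at most $1$. By the
  definition of the weights, $\pi_b\le2r_b+e_b$ for each $b\in Z$, except
  that a full loop node exceeds this bound by $2$. Since $U$ is heavy,
  \begin{equation}\label{eq:count}
    9k<\sum_{b\in Z}\pi_b\le2R+m+2i\le7k+4+2i.
  \end{equation}
  Thus either $k=1$, or $k=2$ and $i=1$.

  Suppose that $k=1$. Then $R\le3$ and $|Z|=1+s(U)\ge2$. If $m\le3$, then
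  $i=0$ and \eqref{eq:count} fails. Hence $m\ge4$, and all nodes of $Y$
  are plain. The sets $U$ and $Y$ are the sides of a piece of type
  $(5,0)$, so $U$ is a single vertex by Lemma~\ref{l:small}(ii). This
  vertex has at most four edges to any node, and by
  Lemma~\ref{l:small}(i) at most one to any plain or loop node. In
  particular, no node is full. If it has four edges to a large node, then
  its weights are $6$ and $3$. Otherwise $\pi_b=3r_b$ for every
  $b\in Z$. In both cases $\sum_{b\in Z}\pi_b\le9$, contrary
  to~\eqref{eq:count}.

  Therefore $k=2$ and $i=1$, which forces $f(U)=2$ and $s(U)=1$. The set
  $Z$ consists of a full loop node $c$ and two nodes $b_1,b_2$ with
  $r_{b_1}=r_{b_2}=1$. Neither $b_1$ nor $b_2$ is full, since every full
  node outside $Y$ has $r_b=2$. By~\eqref{eq:count}, $m\ge9$. So all
  nodes of $Y$ are plain, and $e_{b_1}+e_{b_2}=m-3\in\{6,7\}$. Also
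  $\pi_{b_1}+\pi_{b_2}\ge10$, so both weights are at least $4$ and both
  nodes are plain or large. One of them, say $b_1$, receives at most
  three edges from $U$. As its weight is at least $4$, it is plain and
  receives two or three edges.
\end{proof}

\begin{lemma}\label{l:nocritical}
  There is no critical set.
\end{lemma}

\begin{proof}
  Let $U$ be an inclusion-wise minimal critical set, with $Y$, $c$, $b_1$
  and $b_2$ as in Lemma~\ref{l:shape}. Merge $U$. At the new node $z$,
  let each remaining edge of $b_1$ form its own class, and let the
  remaining edges of $b_2$ form one class. This gives at least three
  classes. We show that every non-empty admissible set at $z$ extends.
  Single edges extend because $s(U)=1$.

  Consider a pair with one edge at $b_1$ and one at $b_2$. Choose two
  neighbours $u,u'$ of $c$. By Lemma~\ref{l:match}, there is a perfect
  matching between $U-\{u,u'\}$ and $Y$. The pair extends by this
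  matching and the edges $uc$ and $u'c$.

  Now consider a pair with both edges at $b_1$. In the original system,
  split the class at $b_1$ into singletons, and let $g$ be the resulting
  version of $f$. Then $g\ge f$ and $g(U)=3$. Suppose that $U$ is a union
  of sets $W$ with $g(W)\le2$. By Lemmas~\ref{l:partition}
  and~\ref{l:subadd}, some heavy set $W\subseteq U$ has $g(W)\le2$. Here
  heaviness refers to the original weights. Such a set is a proper
  critical subset of $U$, a contradiction. Hence some $a\in U$ satisfies
  $g(W)\ge3$ whenever $a\in W\subseteq U$.

  Apply Lemma~\ref{l:flow} to the new classes, with $F_0=\emptyset$. We
  obtain an admissible set of $|U|+3$ edges, with four at $a$ and one at
  each other vertex of $U$. It has at most one edge at each node of
  $Y\cup\{b_2\}$, and at most two at each of $c$ and $b_1$. These bounds
  add up to $|U|+3$, so all of them are attained. Together with the given
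  pair, we have four edges at the plain node $b_1$, as (S1) permits. Thus
  this pair extends too.

  Put $t=e_{b_1}(U)+e_{b_2}(U)\in\{6,7\}$. If $b_2$ is large, then $z$
  has degree at least $5+7-t\ge5$. It is therefore composite, contrary
  to~$(*)$.

  So $b_2$ is plain. Let $H$ be the subgraph of $G$ on $U\cup N(U)$
  formed by the system edges incident with $U$ and the loop at $c$. It
  has $7-t$ ends at $U$ and $10-t$ ends at $\{b_1,b_2\}$, so it has three
  or five ends. Every set at $z$ that extends is realised by $H$, where
  the loop is used precisely when two other edges at $c$ are selected.
  Choose three ends from different classes at $z$ as the core of a
  scheme, and let the other two ends, if present, form a pair. The
  fitting sets contained in the core extend, and all other fitting sets
  are their complements. This contradicts Lemma~\ref{l:replace}.
\end{proof}

If Claim~\ref{cl:3} were false, then $A$ would be a union of sets $U$
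with $f(U)\le2$. By Lemma~\ref{l:partition}, it would have a partition
into such sets. Since $A$ is heavy, one part would be critical by
Lemma~\ref{l:subadd}, contradicting Lemma~\ref{l:nocritical}. This
establishes Claim~\ref{cl:3}, and with it Lemma~\ref{l:main} and
Theorem~\ref{thm:main}.\qed


\section{Flows in signed graphs}\label{sec:flows}

An \emph{orientation} of a signed graph assigns a value $\tau(h)=\pm1$ to
each half-edge $h$, so that the two values on an edge differ precisely
when the edge is positive. A \emph{flow} is a function $\varphi$ from the
edges to an abelian group such that $\sum_h\tau(h)\varphi(e_h)=0$ at each
vertex. Here the sum is over the half-edges at that vertex, and $e_h$ is
the edge containing $h$. A flow is \emph{nowhere-zero} if it never takes
the value $0$, and a \emph{nowhere-zero $3$-flow} is an integer flow with
values in $\{\pm1,\pm2\}$. A \emph{modulo $5$-orientation} is an
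orientation in which $\sum_h\tau(h)$ is divisible by $5$ at each vertex.

\begin{corollary}\label{cor:z3}
  Every signed graph with a modulo $5$-orientation has a nowhere-zero
  $\ZZ_3$-flow.
\end{corollary}

\begin{proof}
  At each vertex, partition the half-edges into pairs with opposite
  values of $\tau$ and quintuples with equal values. Split the vertex
  into one vertex for each part. Put $\varphi=1$ on the components in
  which all degrees are $2$. In the other components, suppress the
  vertices of degree $2$ and take a $\{1,4\}$-factor. Put $\varphi=1$ on
  the original edges that make up edges of the factor, and $\varphi=-1$
  on the rest. Each pair contributes $0$ to
  $\sum_h\tau(h)\varphi(e_h)$, and each quintuple contributes $\pm3$.
\end{proof}

Conversely, Corollary~\ref{cor:z3} implies Theorem~\ref{thm:main}, since
$\tau\equiv1$ is a modulo $5$-orientation of any $5$-regular graph with
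all edges negative.

Xu and Zhang~\cite{XZ} proved that a $2$-edge-connected signed graph with
a nowhere-zero $\ZZ_3$-flow has a nowhere-zero $3$-flow. This yields our
last statement.

\begin{corollary}
  Every bridgeless signed graph with a modulo $5$-orientation has a
  nowhere-zero $3$-flow. In particular, the edges of every bridgeless
  $5$-regular graph can be labelled by $\pm1$ and $\pm2$ so that the
  labels at each vertex add up to zero.\qed
\end{corollary}

\noindent For modulo $(2p+1)$-orientations with $p\ge3$, the
corresponding result is due to Han et al.~\cite{H+}. The corollary
supplies the case $p=2$.

\begin{thebibliography}{99}

\bibitem{AK} S.~Akbari and M.~Kano, $\{k,r-k\}$-factors of $r$-regular
  graphs, \emph{Graphs Combin.} 30 (2014), 821--826.

\bibitem{AR} M.~Axenovich and J.~Rollin, Brooks type results for
  conflict-free colorings and $\{a,b\}$-factors in graphs,
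  \emph{Discrete Math.} 338 (2015), 2295--2301.

\bibitem{B+} A.~Bernshteyn, O.~Khormali, R.~R.~Martin, J.~Rollin,
  D.~Rorabaugh, S.~Shan and A.~J.~Uzzell, Regular colorings in regular
  graphs, \emph{Discuss. Math. Graph Theory} 40 (2020), 795--806.

\bibitem{CLLZ} J.~Cheng, Y.~Lu, R.~Luo and C.-Q.~Zhang, Shortest circuit
  covers of signed graphs, \emph{J. Combin. Theory Ser. B} 134 (2019),
  164--178.

\bibitem{H+} M.~Han, J.~Li, R.~Luo, Y.~Shi and C.-Q.~Zhang, Integer flows
  and modulo orientations of signed graphs, \emph{SIAM J. Discrete Math.}
  35 (2021), 575--591.

\bibitem{KLMR} T.~Kaiser, R.~Luko\v{t}ka, E.~M\'a\v{c}ajov\'a and
  E.~Rollov\'a, Shorter signed circuit covers of graphs,
  arXiv:1706.03808 (2017).

\bibitem{LP} L.~Lov\'asz and M.~D.~Plummer, \emph{Matching Theory},
  North-Holland, Amsterdam, 1986.

\bibitem{Tutte} W.~T.~Tutte, The subgraph problem, \emph{Ann. Discrete
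  Math.} 3 (1978), 289--295.

\bibitem{XZ} R.~Xu and C.-Q.~Zhang, On flows in bidirected graphs,
  \emph{Discrete Math.} 299 (2005), 335--343.

\end{thebibliography}

\end{document}
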